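\documentclass[12pt,leqno]{article}
\usepackage{times,amssymb,amsmath}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\Irr{{\rm Irr}}
\def\Rep{{\rm Rep}}
\def\Ind{{\rm Ind}}
\def\cB{{\cal B}}
\def\cP{{\cal P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\title{On Lusztig's conjectures for substrata of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine Lusztig's substrata in the classical groups, and we prove his conjecture that their parametrization does not depend on the characteristic for these groups. His conjecture that substrata correspond to the irreducible representations of the Weyl group is false: $Sp_{10}$ has $35$ substrata and its Weyl group has $36$ irreducible representations. In good characteristic we list the simple groups for which this conjecture holds.
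\end{abstract}

\section{Introduction}

In \cite{L15}, Lusztig used the Springer correspondence to cut a connected reductive group $G$ over an algebraically closed field $k$ into finitely many strata. A stratum $\Sigma$ is a union of conjugacy classes of the same dimension, and it is locally closed by \cite{C20}. It is labelled by an irreducible representation $E_\Sigma$ of the Weyl group $W$. The set $\Irr_*(W)$ of these labels does not depend on $k$, but it is usually smaller than $\Irr(W)$, and a retraction $\xi\colon\Irr(W)\to\Irr_*(W)$ is provided by \cite{L23}. In the recent paper \cite{L26}, Lusztig refined this partition. He attached to $g\in G$ a submodule $V'_g$ of the top homology of its Springer fibre, and he called the fibres of $g\mapsto V'_g$ substrata. For the set $\Rep_\Sigma(W)$ of the modules $V'_g$ with $g\in\Sigma$, he conjectured the following (\cite[4(b),(c)]{L26}).

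\begin{itemize}
\item[(B1)] Every constituent of a module in $\Rep_\Sigma(W)$ lies in $\xi^{-1}(E_\Sigma)$.
\item[(B2)] The modules in $\Rep_\Sigma(W)$ are related to those in $\xi^{-1}(E_\Sigma)$ by a triangular matrix with diagonal entries $1$. In particular, the substrata of $G$ are in bijection with $\Irr(W)$.
\item[(C)] The set $\Rep_\Sigma(W)$ depends only on $W$, and not on $k$.
\end{itemize}
These statements are checked in {\it loc. cit.} for $GL_n$, $Sp_4$ and $Sp_6$. We know of no further cases in the literature.

Here we describe all substrata of the classical groups. The argument resembles the one used by Carnovale and Costantini \cite{CC} to compute Lusztig's map $\Psi$ on spherical classes. They bound all the Weyl group elements attached to a class by a single maximum, and they analyze the case of equality in a dimension estimate. They also pass to a characteristic in which every possible maximum comes from a unipotent class. In this comparison, the Bruhat cells met by the class of $g$ correspond to the constituents of its Springer module, and the Bruhat order to the dominance order on the symbols of characteristic $2$. These symbols are used whatever the characteristic of $k$ is. A stratum is then given by a symbol $x$, from which two sets of positive integers $K(x)\subseteq T(x)$ are read off, and our main result is:

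\medskip

\noindent{\bf Theorem}\;{\em Let $G$ be of type $B_n$, $C_n$ or $D_n$, in any characteristic. The substrata in a stratum with symbol $x$ are in bijection with the sets $T$ such that $K(x)\subseteq T\subseteq T(x)$ and the number of odd elements of $T$ is not $1$. Conjectures {\rm (B1)} and {\rm (C)} hold for $G$.}

\medskip

The modules $V'_g$ are obtained explicitly. It turns out that a stratum can have fewer substrata than (B2) predicts, and that it can also have more. Together with an analysis of the exceptional groups, this gives

\medskip

\noindent{\bf Theorem}\;{\em Let $G$ be simple, and assume that the characteristic is zero or good if $G$ is of type $F_4$, $E_7$ or $E_8$. Then {\rm (B2)} holds if and only if $G$ is of type $A_n$; $B_n$ or $C_n$ with $n\leq4$; $D_4$; $D_5$; $E_6$; or $G_2$.}

\medskip

We also prove (B1) and (C) in types $E_6$ and $G_2$. We do not decide them in types $F_4$, $E_7$ and $E_8$. In the last part of the paper we return to Bruhat cells and show that, in all types, spherical classes give no counterexample:

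\medskip

\noindent{\bf Proposition}\;{\em If $\Sigma$ contains a conjugacy class which meets only Bruhat cells of involutions, then {\rm (B1)}, {\rm (B2)} and {\rm (C)} hold for $\Sigma$.}

\section{Notation}

From now on $G$ is simple and $p\geq0$ is the characteristic of $k$. Let $B$ be a Borel subgroup and $\cB=G/B$. For $g\in G$ with Jordan decomposition $g=su$, we denote by $M$ the identity component of the centralizer of $s$, and by $W_M\subseteq W$ its Weyl group. The fixed point variety $\cB_g$ has pure dimension
$$b(g)=\dim\cB-\textstyle\frac12\dim (G\cdot g).$$
We write $V_g$ for the $W$-module $H_{2b(g)}(\cB_g)$, with the convention that $V_1$ is the sign representation. Both $b(g)$ and $V_g$ depend only on the image of $g$ in the adjoint group. Every $E\in\Irr(W)$ occurs in $V_u$ for exactly one unipotent class, and we say that $E$ is attached to this class. Finally, $n_E$ is the lowest degree in which $E$ occurs in the symmetric algebra of the reflection representation. The following facts will be used throughout.

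\begin{theorem}\label{basic}(\cite[\S 2]{L15}, \cite[\S3]{L26}) Let $g=su\in G$.
\begin{enumerate}
\item We have $V_g=\Ind_{W_M}^WV_u$ and $b(g)=b(u)$, where $V_u$ and $b(u)$ are computed in $M$.
\item The image $V''_g$ of $V_g$ in $H_{2b(g)}(\cB)$ is irreducible, it occurs once in $V_g$, and $n_{V''_g}=b(g)$. Any other constituent $E$ of $V_g$ has $n_E>b(g)$.
\item The set $\Irr_*(W)=\{V''_g~|~g\in G\}$ does not depend on $k$.
\end{enumerate}
\end{theorem}

The strata are the fibres of $g\mapsto V''_g$. Lusztig defines $V'_g$, by descending induction on $b(g)$, as the sum of the irreducible submodules of $V_g$ that occur in no $V'_{g'}$ with $b(g')>b(g)$. Let us put
$$\beta(E)=\max\{b(g)~|~E\mbox{ occurs in }V_g\}.$$
Then $V'_g$ is the sum of the isotypic components of $V_g$ with $\beta(E)=b(g)$. By Theorem~\ref{basic} we have $\beta(E)\leq n_E$, with equality exactly for $E\in\Irr_*(W)$. So $V''_g$ is the only constituent of $V'_g$ lying in $\Irr_*(W)$.

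We need only the following properties of $\xi$, which come from its definition in \cite[\S1]{L23}. It is the identity on $\Irr_*(W)$. For every $E$ we have $\xi(E)=V''_u$, where $u$ lies in the class to which $E$ is attached in a suitable characteristic, and in types $B$, $C$ and $D$ this characteristic may be taken to be $2$. Our counterexamples do not depend on these properties. They use only that (B2) would make the distinct modules $V'_g$ a basis of the Grothendieck group of $W$.

\bigskip

Let $W_n$ be the Weyl group of type $B_n$. Following \cite{L15}, a bipartition of $n$ is a sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ with sum $n$ such that $\mu=(\lambda_1,\lambda_3,\ldots)$ and $\nu=(\lambda_2,\lambda_4,\ldots)$ are partitions. Trailing zeros are omitted. The corresponding irreducible representation $E_\lambda$ of $W_n$ has $n_{E_\lambda}=\sum_i(i-1)\lambda_i$, and $E_{(n)}$ is trivial.

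A type is a pair $t=(e,e')$ of non-negative integers. We put
$$\kappa^t=(0,\,e,\,e+e',\,2e+e',\,2e+2e',\ldots).$$
A $t$-symbol of rank $n$ is a sequence $y=\lambda-\kappa^t$, with $\lambda$ a bipartition of $n$, and we write $E(y)=E_\lambda$. Thus the $t$-symbols are the sequences of integers that agree with $-\kappa^t$ from some point on and satisfy $y_i-y_{i+2}\geq e+e'$ for all $i$. A symbol is ordered if it is non-increasing. The non-increasing rearrangement $\overline y$ of a symbol $y$ is a symbol, because among any three indices two have the same parity.

For ordered symbols of the same type and rank $n$, we write $x'\leq x$ if $x'_1+\cdots+x'_m\leq x_1+\cdots+x_m$ for all $m$. We set
$$b(x)=\sum_{i\geq1}(i-1)(x_i+\kappa^t_i)=\sum_{m\geq1}\Big(n-\sum_{i\leq m}(x_i+\kappa^t_i)\Big).$$
The second expression shows that
\begin{equation}\label{strict}
x'<x\quad\Longrightarrow\quad b(x')>b(x).
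\end{equation}
Symbols can be added termwise, and then types, ranks and the function $b$ add.

We assign types to the classical groups of rank $m\geq0$ as follows.
$$\begin{array}{c|cccc}
&GL_m&Sp_{2m}&SO_{2m+1}&SO_{2m}\\ \hline
p\neq2&(0,0)&(1,1)&(2,0)&(0,2)\\
p=2&(0,0)&(2,2)&&(0,4)
\end{array}$$
In each case the Weyl group is a subgroup of $W_m$, and we denote induction from it to $W_m$ by a tilde.

\begin{theorem}\label{springer}(\cite{L84,LS}) Let $H$ be a group in the table, of type $t$ and rank $m$. There is a surjection $u\mapsto x(u)$ from the unipotent classes of $H$ to the ordered $t$-symbols of rank $m$ such that
\begin{enumerate}
\item $b(u)=b(x(u))$;
\item every constituent $E(y)$ of $\widetilde V_u$ satisfies $\overline y\leq x(u)$, with equality if $H\neq GL_m$;
\item every $E(y)$ with $\overline y=x(u)$ occurs exactly once in $\widetilde V_u$.
\end{enumerate}
\end{theorem}
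\pf For $H=GL_m$ we take for $x(u)$ the Jordan type $\rho$ of $u$. The multiplicity of $E_\lambda$ in $\widetilde V_u$ is the Littlewood--Richardson coefficient $c^\rho_{\mu\nu}$ (\cite[\S6.1]{GP}). It vanishes unless $\mu\cup\nu\leq\rho$, and it is $1$ if $\mu\cup\nu=\rho$. For the other groups the statement is the description of the Springer correspondence by symbols, given in \cite[\S\S12, 13]{L84} for $p\neq2$ and in \cite{LS} for $p=2$: two representations are attached to the same class when their symbols have the same entries. Multiplicities are $1$ because the component groups are abelian. For $SO_{2m}$, induction to $W_m$ produces both orderings of $\mu,\nu$ if $\mu\neq\nu$, and the single module $E_\lambda$ if $\mu=\nu$.\qed

\section{Classical groups}

In this section $G$ is $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$. For $p=2$ we replace $SO_{2n+1}$ by $Sp_{2n}$, using the bijective isogeny between them.

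We begin with the rearrangements of an ordered symbol $x$ of type $(e,e')$. A shuffle is a permutation $\sigma$ of the positive integers which moves finitely many of them and is increasing on the odd integers and on the even ones. We put $x^\sigma=(x_{\sigma(1)},x_{\sigma(2)},\ldots)$. Every symbol $y$ equals $\overline y^{\,\sigma}$ for some shuffle $\sigma$. Let
$$\begin{array}{rl}
D(\sigma)&=\{m\geq1~|~\sigma^{-1}(m)\equiv\sigma^{-1}(m+1)\bmod2\},\\
T(x)&=\{m\geq1~|~x_m-x_{m+1}\geq e+e'\},\\
K(x)&=\{m\geq1~|~x_{m+1}=x_{m+2}\}\cup\{m\geq2~|~x_{m-1}=x_m\}.
\end{array}$$
Since $x_m-x_{m+2}\geq e+e'$, we have $K(x)\subseteq T(x)$.

\begin{lemma}\label{shuffle}Let $x$ be an ordered symbol and let $\sigma$ be a shuffle.
\begin{enumerate}
\item The sequence $x^\sigma$ is a symbol if and only if $D(\sigma)\subseteq T(x)$.
\item If $e+e'>0$ and $x^\sigma$ is a symbol, then $D(\sigma)\setminus K(x)$ depends only on $x^\sigma$.
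\item The set $D(\sigma)$ has an even number of odd elements. Any set made of one even integer, or of two odd integers, is $D(\tau)$ for some shuffle $\tau$.
\end{enumerate}
\end{lemma}
\pf The inequality $x_{\sigma(i)}-x_{\sigma(i+2)}\geq e+e'$ is automatic if $\sigma(i+2)\geq\sigma(i)+2$. The remaining indices $i$ are those with $\sigma(i)\in D(\sigma)$, whence 1.

If $m\in D(\sigma)\setminus K(x)$, then $x_m>x_{m+1}$ by 1., and each of these two values occurs once in $x$. So $x^\sigma$ determines $\sigma^{-1}(m)$ and $\sigma^{-1}(m+1)$, whence 2.

The finite set $Z=\{m~|~\sigma^{-1}(m)\not\equiv m\bmod 2\}$ has as many odd as even elements. An integer $m$ lies in $D(\sigma)$ when exactly one of $m,m+1$ lies in $Z$. Hence $\sum_{m\in D(\sigma)}m\equiv|Z|\equiv0\bmod2$. Finally, $\tau=(1\;2)(3\;4)\cdots(m-1\;\,m)$ has $D(\tau)=\{m\}$ for $m$ even, and $\tau=(m+1\;\,m+2)\cdots(m'-1\;\,m')$ has $D(\tau)=\{m,m'\}$ for odd $m<m'$.\qed

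Let $t=(2,2)$ in types $B$ and $C$, and $t=(0,4)$ in type $D$, independently of $p$. For an ordered $t$-symbol $x$ and $K(x)\subseteq T\subseteq T(x)$ we define $V(x,T)$ as the direct sum of the $E(y)$, where $y$ runs through the distinct sequences $x^\sigma$ with $D(\sigma)\subseteq T$. By Lemma~\ref{shuffle}, for any shuffle $\sigma$ with $D(\sigma)\subseteq T(x)$,
\begin{equation}\label{occurs}
E(x^\sigma)\mbox{ occurs in }V(x,T)\quad\Longleftrightarrow\quad D(\sigma)\subseteq T.
\end{equation}

Let $g=su\in G$. The eigenspaces of $s$ decompose $M$ as a product of groups $M_j$ from the table. There is one symplectic or orthogonal factor for the eigenvalue $1$, and one for $-1$ if $p\neq2$; we keep them even if their rank is $0$. The other factors are general linear groups. Since
$$(1,1)+(1,1)=(2,0)+(0,2)=(2,2),\qquad(0,2)+(0,2)=(0,4),$$
the types $t_j$ of the factors always add up to $t$. Let $u_j$ be the component of $u$ in $M_j$ and let $x^j=x(u_j)$. We put
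$$x(g)=\sum_jx^j,\qquad T(g)=\bigcap_jT(x^j).$$
Then $x(g)$ is an ordered $t$-symbol of rank $n$, and $b(g)=b(x(g))$. It plays the role of the maximal element $w_\gamma$ in \cite{CC}.

\begin{lemma}\label{bound}Let $g\in G$ and $x=x(g)$. Then $K(x)\subseteq T(g)\subseteq T(x)$. Every constituent $E(y)$ of $\widetilde V_g$ satisfies $\overline y\leq x$, and the isotypic components with $\overline y=x$ add up to $V(x,T(g))$.
\end{lemma}
\pf If two consecutive entries of $x$ are equal, the same holds in every $x^j$. So $K(x)\subseteq K(x^j)\subseteq T(x^j)$ for all $j$. The inclusion $T(g)\subseteq T(x)$ is obtained by adding the defining inequalities.

By Theorem~\ref{basic} (1), the module $\widetilde V_g$ is induced from the outer tensor product of the $\widetilde V_{u_j}$. Let $E(y^j)$ be constituents of the $\widetilde V_{u_j}$, with pairs of partitions $(\mu^j,\nu^j)$. Let $E(y)$, with pair $(\mu,\nu)$, occur in the module induced from $\bigotimes_jE(y^j)$. Its multiplicity is the product of the Littlewood--Richardson multiplicities for $\mu$ and for $\nu$ (\cite[\S6.1]{GP}). Therefore $\mu\leq\sum_j\mu^j$ and $\nu\leq\sum_j\nu^j$ in the dominance order, and the multiplicity is $1$ if both are equalities.

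Fix a shuffle $\sigma$ with $y=\overline y^{\,\sigma}$, and let $I_m=\sigma^{-1}\{1,\ldots,m\}$. This set is the union of an initial segment of the odd integers and of one of the even integers. As $\kappa^t=\sum_j\kappa^{t_j}$, we get
$$\sum_{i\leq m}\overline y_i=\sum_{i\in I_m}y_i\leq\sum_j\sum_{i\in I_m}y^j_i\leq\sum_j\sum_{i\leq m}x^j_i=\sum_{i\leq m}x_i,$$
where the second inequality holds for each $j$ separately by Theorem~\ref{springer} (2). Thus $\overline y\leq x$.

Assume $\overline y=x$. Then $\sum_{i\in I_m}y^j_i=\sum_{i\leq m}x^j_i$ for all $j$ and $m$. Comparing consecutive values of $m$ gives $y^j=(x^j)^\sigma$, and so $y=\sum_jy^j$. Hence at most one family $(y^j)$ contributes to the multiplicity of $E(y)$. By Theorem~\ref{springer} (3), it contributes $1$ if all $(x^j)^\sigma$ are symbols and $0$ otherwise. By Lemma~\ref{shuffle} (1), the first case occurs exactly when $D(\sigma)\subseteq T(g)$.\qed

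Next we show that no further condition is imposed on $x(g)$ and $T(g)$. The splitting of symbols used below is of the kind that appears in the description of strata in \cite{L15}.

\begin{lemma}\label{exist}Let $x$ be an ordered $t$-symbol of rank $n$ and let $K(x)\subseteq T\subseteq T(x)$. Then there is $g\in G$ with $x(g)=x$ and $T(g)=T$.
\end{lemma}
\pf For large $m$ the differences $x_m-x_{m+1}$ are all $2$, or alternately $0$ and $4$. So $T(x)\setminus K(x)$ is finite. Let $\rho$ be the partition such that $\rho_m-\rho_{m+1}$ equals $x_m-x_{m+1}-3$ for $m\in T(x)\setminus T$, and $0$ otherwise. Put $z=x-\rho$. The differences of $z$ are $3$ on $T(x)\setminus T$ and agree with those of $x$ elsewhere. The neighbours of a modified difference are positive, because $K(x)\subseteq T$. So $z_m-z_{m+2}\geq4$ for all $m$. Thus $z$ is an ordered $t$-symbol, with $T(z)=T$. We regard $\rho$ as a $(0,0)$-symbol, so that $T(\rho)$ contains every positive integer.

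If $p=2$ we use the decomposition $x=z+\rho$. If $p\neq2$ we define $f\colon{\mathbb Z}\to{\mathbb Z}$ by $f(a+4)=f(a)+2$ and
$$(f(-3),f(-2),f(-1),f(0))=\left\{\begin{array}{ll}(-2,-2,-1,0)&\mbox{in type }B,\\(-2,-1,-1,0)&\mbox{in types }C,\,D.\end{array}\right.$$
Both $f$ and ${\rm id}-f$ are non-decreasing, and they increase by $2$ on every interval of length $4$. Let $z'_i=f(z_i)$ and $z''=z-z'$. Evaluating $f$ on $-\kappa^t$, we see that $z'$ and $z''$ are ordered symbols of types $(2,0),(0,2)$ in type $B$, of type $(1,1)$ in type $C$, and of type $(0,2)$ in type $D$. Moreover $T(z')\cap T(z'')=T(z)$. We use the decomposition $x=z'+z''+\rho$.

In both cases there is a semisimple $s$ whose factors $M_j$ have the types and ranks of the summands. Theorem~\ref{springer} provides $u\in M$ with the required symbols.\qed

We can now prove the main result. In type $D$ we call a symbol degenerate if $\mu=\nu$. Such a symbol is ordered, and no other symbol is a rearrangement of it. The restriction of $E(y)$ to $W$ has two constituents if $y$ is degenerate, and it is irreducible otherwise.

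\begin{theorem}\label{main}For every $g\in G$ we have $\widetilde{V'_g}=V(x(g),T(g))$. The strata are the fibres of $g\mapsto x(g)$, except that the fibre of a degenerate symbol consists of two strata. The substrata in a stratum with symbol $x$ correspond bijectively, through $T\mapsto V(x,T)$, to the sets $T$ such that $K(x)\subseteq T\subseteq T(x)$ and the number of odd elements of $T$ is not $1$. Conjectures {\rm (B1)} and {\rm (C)} hold for $G$.
\end{theorem}
\pf Let $E$ be a constituent of the restriction of $E(y)$ to $W$. If $E$ occurs in $V_g$, then Lemma~\ref{bound} and (\ref{strict}) give $b(g)\leq b(\overline y)$, with equality only if $x(g)=\overline y$. By Lemma~\ref{exist} there is $g$ with $x(g)=\overline y$ and $T(g)=T(\overline y)$, and then $E(y)$ occurs in $\widetilde V_g$. If $y$ is degenerate, its two constituents are interchanged by $O_{2n}$, so both occur for suitable $g$. Hence
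\begin{equation}\label{beta}
\beta(E)=b(\overline y),
\end{equation}
and the formula for $\widetilde{V'_g}$ follows from Lemma~\ref{bound}.

Let $x=x(g)$. If $x$ is degenerate, then $V'_g=V''_g$ is one of the two constituents of $E(x)$, and $T(x)=K(x)$. Otherwise $V'_g$ is determined by $\widetilde{V'_g}$, and $V''_g$ is the restriction of $E(x)$, because this occurs in degree $b(x)=b(g)$ of the symmetric algebra. This gives the description of the strata.

The set $K(x)$ never has exactly one odd element, since an equality $x_m=x_{m+1}$ with $m$ even contributes both $m-1$ and $m+1$. If $T$ has exactly one odd element, we may therefore remove it, and $V(x,T)$ does not change by Lemma~\ref{shuffle} (3). By the same statement, any other $T$ is the union of the sets $D(\sigma)$ it contains. So it is recovered from $V(x,T)$ by (\ref{occurs}). With Lemma~\ref{exist} this proves the bijection.

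The resulting modules involve only $t$ and $n$, whence (C). By Theorem~\ref{springer}, all constituents of $V'_g$ are attached in characteristic $2$ to the unipotent class in the stratum labelled by $V''_g$, whence (B1).\qed

\begin{corollary}Let $T(x)\setminus K(x)$ have $a$ even and $c$ odd elements. A stratum with symbol $x$ contains $2^a(2^c-c)$ substrata if $K(x)$ has no odd element, and $2^{a+c}$ otherwise.
\end{corollary}

\begin{proposition}\label{ranks}In any characteristic, {\rm (B2)} holds in types $B_n$ and $C_n$ if and only if $n\leq4$, and in type $D_n$ if and only if $n\leq5$.
\end{proposition}
\pf If $T(x)=K(x)$, a stratum with symbol $x$ is a single substratum, and $V(x,T(x))$ contains every $E(y)$ with $\overline y=x$. If two of these have non-isomorphic restrictions to $W$, then these restrictions have the same multiplicity in every $V'_g$, and (B2) fails.

In types $B_n$ and $C_n$ with $n\geq5$, write $n=a+c+2$ with $c\geq2$ and $a\in\{c-1,c\}$. The bipartition $(a,c,0,2)$ has symbol
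$$x=(a,\,c-2,\,-4,\,-4,\,-8,\,-10,\ldots),$$
so $T(x)=K(x)=\{2,4\}$. Exchanging the first two entries of $x$ gives the different bipartition $(c-2,a+2,0,2)$.

In type $D_n$ with $n\geq6$, write $n=a+c+3$ with $c\geq1$ and $a-c\in\{1,2\}$. The bipartition $(a,c,1,1,1)$ has symbol
$$x=(a,\,c,\,-3,\,-3,\,-7,\,-8,\,-12,\,-12,\ldots),$$
so $T(x)=K(x)$ is the set of even positive integers. Exchanging the first two entries gives $(c,a,1,1,1)$, which defines a different unordered pair $\{\mu,\nu\}$.

In types $B_n$ and $C_n$ with $n\leq4$, the representations outside $\Irr_*(W)$ have bipartitions $(0,3)$, $(0,4)$ and $(0,3,0,1)$. Their images under $\xi$ are $(1,2)$, $(2,2)$ and $(1,2,0,1)$. In types $D_4$ and $D_5$ they are those for which neither of $\mu,\nu$ contains the other, namely $(2,1,0,1)$, $(3,1,0,1)$ and $(1,2,1,0,1)$. Their images are $(2,1,1)$, $(3,1,1)$ and $(2,1,1,0,1)$. In each of these six cases the fibre of $\xi$ is a pair $\{E_\Sigma,E\}$ and $T(x)\setminus K(x)=\{2\}$. So $\Rep_\Sigma(W)=\{E_\Sigma,E_\Sigma+E\}$. All other fibres are singletons, and (B2) holds.\qed

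\begin{remark}{\rm In $Sp_{10}$ five of the $36$ irreducible representations lie outside $\Irr_*(W)$. Four of them belong to different fibres of $\xi$ with $T(x)=\{2\}$ and $K(x)=\emptyset$. The fifth is $E_{(0,3,0,2)}$, which always comes with $E_{(1,2,0,2)}$. So there are $35$ substrata. For $p=2$ the stratum of $E_{(1,2,0,2)}$ is induced from the class of $Sp_8$ with bipartition $(0,2,0,2)$. This is one of the additional spherical unipotent classes for which characteristic $2$ is needed in \cite[Proposition 2.12]{CC}. The failure is close to the existence of nilpotent orbits which are induced but not birationally induced, see \cite{Fu}.}
\end{remark}

\begin{remark}{\rm There can also be too many substrata. In $Sp_{24}$ the bipartition $(6,4,2)$ has $T(x)=\{1,2,3\}$ and $K(x)=\emptyset$. Its fibre consists of $E=E_{(6,4,2)}$, $E'=E_{(2,8,2)}$ and $E''=E_{(6,0,6)}$, whereas $\Rep_\Sigma(W)=\{E,\;E+E',\;E+E'',\;E+E'+E''\}$.}
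\end{remark}

\section{Exceptional groups and spherical classes}

In types $A_n$ and $G_2$ we have $\Irr_*(W)=\Irr(W)$ (\cite[1.5]{L15}). So $V'_g=V''_g$ and the three conjectures hold. For the remaining types we use the tables of the Springer correspondence (\cite[\S13]{Car}, \cite{Spa}) and the induction tables in \cite{Al}. The symbol $\phi_{d,m}$ denotes a representation $E$ of degree $d$ with $n_E=m$.

\begin{proposition}\label{e6}In type $E_6$, conjectures {\rm (B1)}, {\rm (B2)} and {\rm (C)} hold.
\end{proposition}
\pf Let $R$ be the reflection representation. In every characteristic, each stratum contains a unipotent class, and the representations outside $\Irr_*(W)$ are $\Lambda^2R$, $\Lambda^3R$, $\Lambda^4R$ and $\phi_{90,8}$. The first three are attached, with multiplicity $1$, to $E_6(a_3)$, $D_4(a_1)$ and $A_2$. These are the only unipotent classes with $b=3$, $7$ and $15$, respectively. The last one is attached to $D_4(a_1)$, so $\beta(\phi_{90,8})=7$.

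The root system of $M$ is $D_4$, $D_5$, $E_6$, or a product of systems of type $A$. In the last case we may assume $u=1$. Indeed, by Young's rule there is a Levi subgroup $L$ of $M$ such that $\Ind_{W_L}^{W_M}{\rm sgn}$ is the sum of $V_u$ and of modules $V_{u'}$ with $b(u')>b(u)$. For generic $z$ in the connected centre of $L$, the connected centralizer of $sz$ is $L$. So $b(sz)=b(g)$, $V_g\subseteq V_{sz}$ and $V'_{sz}=V'_g$.

Let $M$ have semisimple rank $r$ and reflection representation $R_M$. The restriction of $\Lambda^lR$ to $W_M$ is $\sum_j\binom{6-r}{l-j}\Lambda^jR_M$. Assume that $M\neq G$ and that $\Lambda^lR$ occurs in $V_g$, where $l=2,3,4$. If $M$ is of type $A$ and $u=1$, then $r\leq l$, so $b(g)\leq3,6,10$, respectively. If $M$ is of type $D_4$ or $D_5$, then (\ref{beta}) shows that $\Lambda^jR_M$ is attached to a class with $b\leq0,1,3,7,13$ for $j=0,\ldots,4$. So $b(g)\leq3,7,13$. It follows that $\beta(\Lambda^lR)=3,7,15$, and that $\Lambda^lR$ occurs at most once in any $V'_g$. This proves (B1).

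Semisimple elements with $M$ of type $3A_1$ and $A_5$ have $b=3$ and $b=15$, and their modules $V'_g$ are irreducible. So these two strata give $\{E_\Sigma,E_\Sigma+\Lambda^2R\}$ and $\{E_\Sigma,E_\Sigma+\Lambda^4R\}$. If $b(g)=7$, then $M$ is of type $2A_2+A_1$, $A_3+A_1$, $D_4$, $D_5$ or $E_6$, and the class of $u$ is determined by $M$. By \cite{Al}, the multiplicities of $\phi_{90,8}$ and $\Lambda^3R$ in $V_g$ are $(0,0)$ and $(1,0)$ in the first two cases, and $(2,1)$ in the others. Every other stratum gives $\{E_\Sigma\}$. All the matrices are unitriangular. All these $M$ are Levi subgroups, so they occur in every characteristic.\qed

\begin{proposition}\label{fails}If $p$ is zero or good, {\rm (B2)} fails in types $F_4$, $E_7$ and $E_8$.
\end{proposition}
\pf In type $E_8$ the class $A_2+A_1$ has dimension $136$, and $V_u=\phi_{210,52}+\phi_{160,55}$. No other unipotent class has dimension between $130$ and $136$. A non-unipotent class of dimension at most $136$ has $M$ of type $E_7+A_1$, $E_7$ or $D_8$. The smallest non-trivial unipotent classes of $E_7$ and $D_8$ have dimensions $34$ and $26$, so such a class has dimension $112$, $114$ or $128$. Hence $\beta(\phi_{160,55})=52$, and the two constituents of $V_u$ have the same multiplicity in every $V'_g$.

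In type $E_7$ the class $A_2+A_1$ has dimension $76$, and $V_u=\phi_{120,25}+\phi_{105,26}$. No other unipotent class has dimension $74$ or $76$. If $s$ is not central and the class of $g$ has dimension at most $76$, then $M$ is of type $E_6$, $D_6+A_1$, $D_6$ or $A_7$. The dimension is at most $70$, unless $M$ is of type $E_6$ and $u$ is a root element. In this case it is $76$, and $V_g=\Ind_{W_M}^W\phi_{6,25}$ contains $\phi_{120,25}$ and $\phi_{105,26}$ once each (\cite{Al}). We conclude as for $E_8$.

In type $F_4$, let $E^s$ and $E^l$ be the irreducible representations of degree $2$ on which the reflections in short, respectively long, roots act trivially. The representations attached to classes with $b\leq2$ are $\phi_{1,0}$, $\phi_{4,1}$, $\phi_{9,2}$, $E^s$ and $E^l$. So, for $b(g)=2$, the module $V'_g$ involves only the last three. If $s\neq1$, then $M$ is a Levi subgroup of one of the centralizers $M_1$ below. We list the non-trivial constituents of the restrictions to $W_{M_1}$, indexed by bipartitions in types $B$, $C$ and by partitions in type $A$.
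$$\begin{array}{c|cccc}
M_1&B_4&C_3+A_1&A_2+\tilde A_2&A_3+\tilde A_1\\ \hline
E^s&(2,0,2)&(0,3)\otimes{\rm sgn}&(2,1)\otimes1&(2,2)\otimes1\\
E^l&(0,4)&(2,0,1)\otimes1&1\otimes(2,1)&1\otimes{\rm sgn}
\end{array}$$
By Theorem~\ref{springer}, all of them are attached to classes of $M_1$ with $b\leq2$. The constituents of $\Ind_{W_M}^{W_{M_1}}V_u$ are attached to classes in the closure of the induced class (\cite{BM}), and these have $b\geq b(g)$. Therefore $\beta(E^s)\leq2$ and $\beta(E^l)\leq2$.

Consider now the following elements, all with $b(g)=2$: the one with $M$ of type $B_4$ and $u$ of Jordan type $(5,3,1)$; the two with $M$ of type $C_3+A_1$ and $u$ of Jordan types $(4,2),(1,1)$ and $(4,1,1),(2)$; and a semisimple one with $M$ of type $A_1+\tilde A_1$. By the table, the multiplicities of $E^s$ and $E^l$ in $V'_g$ are $(1,1)$, $(1,0)$, $(0,1)$ and $(0,0)$. So four distinct modules $V'_g$ lie in the span of three irreducible ones.\qed

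Propositions~\ref{ranks}, \ref{e6} and \ref{fails} prove the second theorem of the Introduction. It remains to consider spherical classes, that is, classes with a dense $B$-orbit. By \cite[Theorem 2.1]{CC}, a spherical class, assumed to be unipotent if $p=2$, meets $BwB$ only if $w^2=1$. The relation between spherical classes and fully commutative elements that appears in the next proof goes back to \cite{FS}.

\begin{proposition}\label{spherical}Let $G$ be of any type. Assume that the class of $g\in\Sigma$ meets $BwB$ only if $w^2=1$. Then $\xi^{-1}(E_\Sigma)=\{E_\Sigma\}$, and in every characteristic the stratum labelled by $E_\Sigma$ is a single substratum, with module $E_\Sigma$.
\end{proposition}
\pf We call a $W$-module small if, for every pair $J=\{s_i,s_j\}$ of non-commuting simple reflections, it has no non-zero vector fixed by $W_J$. Let $P\supseteq B$ be the parabolic subgroup of type $J$, and let $\cP=G/P$. For $h\in G$, pull-back identifies $H^*(\cP_h)$ with $H^*(\cB_h)^{W_J}$, compatibly with restriction from $\cP$ and $\cB$ (see \cite{BM}; this follows from smallness of the Grothendieck--Springer maps, in any characteristic). So $V_h^{W_J}\neq0$ exactly when $\cP_h$ has a component $X$ of dimension $b(h)$.

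Assume that such an $X$ exists. Its class in the homology of $\cP$ is non-zero, so $(V''_h)^{W_J}\neq0$. Moreover, the surjection $\cB_h\to\cP_h$ is generically finite over $X$. So some conjugate of $h$ lies in $P$ and has regular image in the Levi quotient. A regular class meets the cell of a Coxeter element (\cite{St}), hence the class of $h$ meets $Bs_is_jB$. We have shown that $V_h$ is small as soon as $V''_h$ is small, and also as soon as the class of $h$ meets only cells of involutions. In particular, $E_\Sigma$ is small.

We claim that every small irreducible representation lies in $\Irr_*(W)$. This is clear in types $A_n$, $B_2$ and $G_2$, and for degenerate symbols in type $D$. In the other classical cases, $E_\lambda$ has vectors fixed by $S_3$ if $\lambda_1+\lambda_2\geq3$. If $\lambda_1+\lambda_2\leq2$, its symbol is ordered, possibly after interchanging $\mu$ and $\nu$ in type $D$.

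In general, the small modules are the modules over the quotient of ${\mathbb Q}W$ by the elements $\sum_{w\in W_J}w$. The dimension of this quotient is the number of fully commutative elements of $W$ (\cite{Gr}), which is $106$, $662$, $2670$ and $10846$ in types $F_4$, $E_6$, $E_7$ and $E_8$ (\cite{Ste}). Take $p=2$ in type $F_4$, as in \cite[Proposition 2.12]{CC}, and $p=0$ in type $E$. The representations $V''_u$ of the spherical unipotent classes are small, and their degrees are
$$1,2,2,4,9;\qquad1,6,15,20;\qquad1,7,15,21,27,35;\qquad1,8,35,50,84.$$
The sums of their squares are the four numbers above. So there are no other small irreducible representations, and the claim is proved.

Now let $h$ be an element with $V''_h=E_\Sigma$, in any characteristic. Then $V_h$ is small, so all its constituents lie in $\Irr_*(W)$, and $V'_h=E_\Sigma$. If $\xi(E)=E_\Sigma$, then $E$ occurs in such a module $V_h$. Thus $E\in\Irr_*(W)$ and $E=\xi(E)=E_\Sigma$.\qed

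\end{document}
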